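\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\a}{\mathbf a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Flow polytopes with product volumes]{Flow polytopes with product volumes:\\ a correspondence and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Kim and M\'esz\'aros asked for a common explanation of the product formulas for volumes of flow polytopes. We give one that applies to every graph. A sorting algorithm of Robinson--Schensted type matches a simple class of orderings of the vertices and edges with pairs consisting of a Selberg ordering and an integer flow. The result is a reciprocity law between volumes of flow polytopes and Selberg-type integrals, and on complete graphs it collapses to the known product formulas. We then prove that the known families are the only ones. Among all netflows on all irreducible root systems, only the Chan--Robbins--Yuen polytopes of types $A,B,C,D$ and the Tesler polytope have a product formula that persists when the roots are repeated.
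\end{abstract}

\maketitle

\section{Introduction}

A few flow polytopes have volumes that factor completely. The Chan--Robbins--Yuen polytope $\F_{K_{n+1}}(1,0,\dots,0,-1)$ has volume $\prod_{i=1}^{n-2}\Cat(i)$, a product of Catalan numbers \cite{CRY,Z}. There are similar formulas for its analogues in other classical types \cite{mm,Kim,CKM2} and for the Tesler polytope $\F_{K_{n+1}}(1,\dots,1,-n)$ \cite{tesler}. Corteel, Kim and M\'esz\'aros \cite{CKM} showed that the two type $A$ formulas persist when edges are repeated, and found a further formula for the netflow $(1,1,0,\dots,0,-2)$. They asked whether all of this has a single, preferably combinatorial, explanation.

We answer in two parts. First we construct a bijection for \emph{every} graph, of which their formulas are the most symmetric instances. Then we determine all netflows on the complete graph, and on every other irreducible root system, that have a product formula valid for all multiplicities.

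A {\bf network} $G$ is a finite loopless undirected multigraph with vertex set $V\cup\{s,t\}$ and edge set $E$. Its {\bf items} are the elements of $V\cup E$. We put $n=|V|$ and $N=|V|+|E|$. An {\bf ordering} is a bijection $\sigma\colon V\cup E\to[N]$, extended by $\sigma(s)=0$ and $\sigma(t)=N+1$. It directs each edge from its earlier endpoint to its later one. The ordering is {\bf loose} if every edge precedes its later endpoint, and {\bf Selberg} if every edge lies between its endpoints.

The orientations $O$ induced by orderings are the acyclic ones with no edge into $s$ or out of $t$. An {\bf $O$-flow} is a function $f\colon E\to\Z_{\ge0}$ that vanishes on the edges at $s$ and satisfies
\begin{equation}\label{eq:flow}
\sum_{e\text{ out of }v}f(e)\ \le\ 1+\sum_{e\text{ into }v}\bigl(f(e)+1\bigr)\qquad(v\in V).
\end{equation}
Let $\widehat G_O$ be $G$, oriented by $O$, with two new edges $s\to v$ and one new edge $v\to t$ for each $v\in V$. The number of $O$-flows is the normalized volume of the flow polytope $\F_{\widehat G_O}$ with netflow $(1,0,\dots,0,-1)$; see Section~\ref{sec:def}. Define the Selberg-type integral
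\[
S_O=\int\prod_{uv\in E}|x_u-x_v|\,dx\qquad(x_s=0,\ x_t=1),
\]
taken over the $x\in[0,1]^V$ that increase along the edges of $O$. For a listing $\pi=(\pi_1,\dots,\pi_n)$ of $V$, let $h_k(\pi)$ be $k$ plus the number of edges with both ends in $\{s,\pi_1,\dots,\pi_k\}$.

\begin{thm}\label{thm:main}
For every network $G$, the sorting algorithm of Section~\ref{sec:bij} is a bijection from the loose orderings of $G$ to the pairs $(\sigma,f)$, where $\sigma$ is a Selberg ordering and $f$ is an $O$-flow for the orientation $O$ induced by $\sigma$. Consequently, for $n\ge1$,
\begin{equation}\label{eq:main}
\sum_O \vol\F_{\widehat G_O}\cdot S_O=\sum_\pi\prod_{k=1}^n\frac1{h_k(\pi)}.
\end{equation}
\end{thm}

The algorithm uses no signs, and both it and its inverse take $O(N^2)$ steps. It inserts the items one at a time by jeu de taquin, and $f(e)$ is the number of times that the edge $e$ is displaced. When $G$ is the complete graph on $V$, with $s$ and $t$ isolated, the map from loose orderings to Selberg orderings is exactly $\Cat(1)\cdots\Cat(n)$-to-one.

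There is also a version for arbitrary positive netflows. Let $H$ be a loopless multigraph on $V\cup\{t\}$ with edge set $E$, and let $O$ be an acyclic orientation with no edge out of $t$. For $\a\in\R_{>0}^V$, let $P_O(\a)\subset\R^E_{\ge0}$ be defined by the inequalities $\text{outflow}(v)-\text{inflow}(v)\le a_v$, $v\in V$. This is the flow polytope with netflow $\a$ of the oriented graph with an extra edge from each $v$ to $t$. Write $\Vol$ for Lebesgue measure on $\R^E$.

\begin{thm}\label{thm:exp}
Let $X_v$, $v\in V$, be independent exponential random variables with rates $a_v$, and let $X_t=0$. Let $O(X)$ direct each edge towards its endpoint with the smaller value of $X$. Then, for every $H$ and $\a$,
\[
\mathbb E\Bigl[\Vol P_{O(X)}(\a)\prod_{uv\in E}|X_u-X_v|\Bigr]=1.
\]
\end{thm}

When the orientations in these identities are all equivalent under symmetry, the volume is an elementary factor divided by a Selberg integral. Our third theorem shows that for root systems nothing else produces a product formula.

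Let $\Phi$ be an irreducible reduced root system of rank $r\ge2$. Call a vector $\a$ {\bf interior} if all its coordinates in the basis of simple roots are positive. For an integer $c\ge1$, let $v(c)$ be the normalized volume of
\[
\F_c(\a)=\Bigl\{f\in\R_{\ge0}^{\Phi^+\times[c]}\ :\ \sum_{\alpha,j}f_{\alpha,j}\,\alpha=\a\Bigr\}.
\]
In type $A_r$ this is the flow polytope of $K_{r+1}$ with every edge repeated $c$ times. We say that $(\Phi,\a)$ {\bf has a product formula} if, for some $k\ge1$, the ratio $v(c+k)/v(c)$ agrees with a rational function of $c$ at all large multiples $c$ of $k$. This is the case whenever $v(c)$ is a finite product of constants, exponentials $\mu^c$, and factors $\Gamma(uc+w)^{\pm1}$ with $u$ rational.

\begin{thm}\label{thm:class}
Let $\a$ be interior. Then $(\Phi,\a)$ has a product formula if and only if, up to isomorphism and scaling of $\a$, it is one of the following:
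\begin{enumerate}
\item $\Phi=A_r$ and $\a=(1,0,\dots,0,-1)$;
\item $\Phi=A_r$ and $\a=(1,\dots,1,-r)$ or $(r,-1,\dots,-1)$;
\item $\Phi=B_r$, $C_r$ or $D_r$ and $\a=(1,0,\dots,0)$.
\end{enumerate}
\end{thm}

Here $B_2=C_2$ and $D_3=A_3$ are allowed. In particular, the exceptional root systems have no product formula at any interior netflow. The theorem does not exclude formulas that hold only for $c=1$. The formula of \cite{CKM} for $(1,1,0,\dots,0,-2)$, with at least one zero, is of that kind. We explain it in Section~\ref{sec:prod} by folding a polytope in half.

The closest earlier work is due to Shyntas \cite{Sh}, who recently gave a combinatorial proof of the Chan--Robbins--Yuen formula. That proof establishes a case of a recurrence of Morales and Shi \cite{MS} which is specific to the complete graph. Selberg orderings of complete graphs are Stanley's model for the Selberg integral (see \cite{KO}), and Haupt \cite{Ha} counted them combinatorially by following Anderson's evaluation of that integral. Our slides are those of Sch\"utzenberger's promotion, used as in Edelman, Hibi and Stanley \cite{EHS}, and the flows play the part of the hook functions in \cite{NPS}. On the analytic side, our identities are in the spirit of twisted period relations \cite{CM}, of the duality in \cite{MV}, and of the Jacobian identity in \cite{AF}. The matrix in Section~\ref{sec:class} is Varchenko's \cite{V}. To our knowledge Theorems~\ref{thm:main}--\ref{thm:class} are new. The individual formulas that we recover in Section~\ref{sec:prod} are known.

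\medskip

Section~\ref{sec:def} collects definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bij} and Theorem~\ref{thm:exp} in Section~\ref{sec:exp}. In Section~\ref{sec:prod} we derive Selberg's formula and the three volume formulas of \cite{CKM}. In Section~\ref{sec:class} we prove Theorem~\ref{thm:class}.

\section{Flow polytopes and Selberg orderings}\label{sec:def}

For a directed acyclic multigraph $D$, the {\bf flow polytope} $\F_D(\a)$ consists of the nonnegative real functions on the edges whose outflow minus inflow at each vertex $v$ is $a_v$. If $D$ has a unique source $s$ and a unique sink $t$, we write $\F_D$ for the polytope with netflow $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. The {\bf normalized volume} $\vol$ gives volume one to a unimodular simplex of the lattice of integer vectors parallel to the polytope. We use the following theorem of Postnikov--Stanley and Baldoni--Vergne.

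\begin{thm}[\cite{BV,mm}]\label{thm:ps}
The volume $\vol\F_D$ is the number of nonnegative integer flows on $D$ with netflow $0$ at $s$ and $\indeg(v)-1$ at each $v\ne s,t$.
\end{thm}

In particular, edges from $s$ to $t$ do not affect $\vol\F_D$. Take $D=\widehat G_O$, and let the new edge $v\to t$ carry the slack in \eqref{eq:flow}. This shows that the number of $O$-flows is $\vol\F_{\widehat G_O}$.

\begin{lem}\label{lem:count}
The number of Selberg orderings inducing $O$ is $N!\,S_O$. The number of loose orderings is $N!\sum_\pi\prod_k h_k(\pi)^{-1}$.
\end{lem}

\begin{proof}
Order the items by independent uniform numbers in $[0,1]$. Given the numbers $x_v$ of the vertices, the edge $uv$ falls between its endpoints with probability $|x_u-x_v|$. This proves the first claim.

The loose orderings that list $V$ in the order $\pi$ are the linear extensions of a forest. It consists of the chain $\pi_1<\dots<\pi_n$, with each edge not at $t$ placed below its later endpoint. There are $h_k(\pi)$ elements weakly below $\pi_k$, so the hook length formula for forests gives the second claim.
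\end{proof}

Let $\mathcal P_O$ be the poset on the items in which an edge covers its tail and is covered by its head, whenever these lie in $V$. Its linear extensions are the Selberg orderings inducing $O$. An edge has at most one upper cover and at most one lower cover. Hence
\begin{equation}\label{eq:chain}
\begin{gathered}
\text{a cover relation between two members}\\
\text{of a saturated chain joins consecutive members.}
\end{gathered}
\end{equation}

\section{A correspondence for every graph}\label{sec:bij}

Call an item $x$ {\bf removable} if it is an edge, or a vertex not adjacent to $s$. The network $G\setminus x$ is obtained by deleting $x$ if it is an edge, and by identifying $x$ with $s$ if it is a vertex. In both cases its items are the items of $G$ other than $x$. Let $\mathcal L(G)$ be the set of loose orderings, and $\mathcal M(G)$ the set of pairs $(\sigma,f)$ in Theorem~\ref{thm:main}. The theorem comes from two parallel branching rules, in which $N\ge1$ and $x$ runs over the removable items.

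\begin{lem}\label{lem:L}
Removing the first item is a bijection $\mathcal L(G)\to\bigsqcup_x\mathcal L(G\setminus x)$.
\end{lem}

\begin{lem}\label{lem:M}
Insertion, defined below, is a bijection $\bigsqcup_x\mathcal M(G\setminus x)\to\mathcal M(G)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N=0$ both sets have one element. By the two lemmas and induction, reading a loose ordering from right to left and inserting its items one by one is a bijection $\mathcal L(G)\to\mathcal M(G)$. This is the {\bf sorting algorithm}. Counting both sets by Section~\ref{sec:def} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
An edge joining $s$ to $v$ must precede $v$, so the first item $x$ is removable. Once $x$ is placed first, every other edge has the same later endpoint in $G$ and in $G\setminus x$. The remaining conditions therefore coincide.
\end{proof}

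\subsection{Insertion}
Let $x$ be removable and $(\sigma',f')\in\mathcal M(G\setminus x)$. Orient $G$ by the order that $\sigma'$ gives to the vertices, with $x$ immediately after $s$ if $x$ is a vertex. Call this orientation $O$. Build a chain
\[
x=z_0\lessdot z_1\lessdot\dots\lessdot z_k
\]
in $\mathcal P_O$ by taking for $z_{j+1}$ the upper cover of $z_j$ with the least value of $\sigma'$, until a maximal element is reached. Put
\[
\sigma(z_j)=\sigma'(z_{j+1})\quad(0\le j<k),\qquad \sigma(z_k)=N,
\]
and $\sigma=\sigma'$ off the chain. Put $f=f'+1$ on the edges among $z_1,\dots,z_k$. Put $f(x)=0$ if $x$ is an edge, and $f=f'$ on all other edges.

\emph{The ordering $\sigma$ is a linear extension of $\mathcal P_O$.} We know that $\sigma'$ respects the cover relations not involving $x$, so $\sigma\ge\sigma'$ on the items other than $x$. Let $y\lessdot z$.
\begin{itemize}
\item If $y=z_j$ is on the chain, then $\sigma(y)=\sigma'(z_{j+1})\le\sigma'(z)\le\sigma(z)$. Since $\sigma$ is injective, $\sigma(y)<\sigma(z)$.
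\item If $y$ is off the chain and $z\ne x$, then $\sigma(y)=\sigma'(y)<\sigma'(z)\le\sigma(z)$.
\item If $z=x$, then $x$ is an edge with tail $y$. Now $\sigma(x)$ is either $N$ or the value of $\sigma'$ at the head of $x$. Both exceed $\sigma'(y)=\sigma(y)$.
\end{itemize}

\emph{The function $f$ is an $O$-flow.} The edges among $z_1,\dots,z_k$ have their tails in $V$, so $f$ vanishes on the edges at $s$. At a vertex off the chain, neither side of \eqref{eq:flow} changes. At a vertex $z_j$ with $j\ge1$, the edge $z_{j-1}$ raises the right side by one, and the left side rises by at most one. If $x$ is a vertex, then $f'$ vanishes on its edges, so its outflow under $f$ is at most one.

Thus $(\sigma,f)\in\mathcal M(G)$.

\subsection{Deletion}
Let $(\sigma,f)\in\mathcal M(G)$, with orientation $O$. Start at the last item and walk down $\mathcal P_O$, always moving to the lower cover with the greatest value of $\sigma$. Stop at the first item $x$ that is either an edge with $f(x)=0$ or a vertex with no incoming edge. The walk can continue until then, because an edge with positive flow has its tail in $V$. The item $x$ is removable.

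Write the chain traversed as $x=z_0\lessdot\dots\lessdot z_k$. Put $\sigma'(z_{j+1})=\sigma(z_j)$ for $0\le j<k$, and $\sigma'=\sigma$ off the chain. Let $f'$ be $f-1$ on the edges among $z_1,\dots,z_k$, and $f$ on the other edges of $G\setminus x$.

\emph{The ordering $\sigma'$ is Selberg and determines $O$.} It is a bijection onto $[N-1]$ with $\sigma'\le\sigma$. Let $y\lessdot z$, with both different from $x$. If $z$ is off the chain, then $\sigma'(y)\le\sigma(y)<\sigma(z)=\sigma'(z)$. If $z=z_{j+1}$, then $\sigma'(y)\le\sigma(y)\le\sigma(z_j)=\sigma'(z)$, and injectivity gives $\sigma'(y)<\sigma'(z)$. Finally, if $x$ is an edge with tail $u\in V$ and head $z_1\in V$, then $\sigma'(u)=\sigma(u)<\sigma(x)=\sigma'(z_1)$. So insertion of $x$ recovers the orientation $O$.

\emph{The function $f'$ is a flow.} It is nonnegative by the stopping rule. At a vertex $z_j$ with $0<j<k$, both sides of \eqref{eq:flow} drop by one. If $z_k$ is a vertex, it has no outgoing edge, so \eqref{eq:flow} holds there. Nothing changes at vertices off the chain. If $x$ is a vertex, it has no incoming edge, so its outflow under $f$ is at most one. This unit is on $z_1$ if $k\ge1$, and $x$ has no edges if $k=0$. Hence $f'$ vanishes on the edges at $x$, as required in $G\setminus x$.

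Thus $(\sigma',f')\in\mathcal M(G\setminus x)$.

\subsection{Proof of Lemma~\ref{lem:M}}
It suffices to show that each procedure retraces the chain of the other.

After an insertion, $z_k$ is last. A lower cover $y\ne z_j$ of $z_{j+1}$ is off the chain by \eqref{eq:chain}, so
\[
\sigma(y)=\sigma'(y)<\sigma'(z_{j+1})=\sigma(z_j).
\]
Among $z_1,\dots,z_k$, the edges have positive flow and the vertices have an incoming edge. The item $z_0$ satisfies the stopping rule. So deletion follows the same chain.

After a deletion, an upper cover $z\ne z_{j+1}$ of $z_j$ is off the chain, so
\[
\sigma'(z)=\sigma(z)>\sigma(z_j)=\sigma'(z_{j+1}).
\]
Since $z_k$ is maximal, insertion follows the same chain. \qed

\begin{example}
Let $G$ be the triangle on $V=\{1,2,3\}$ with edges $a=12$, $b=13$, $c=23$. Sorting the loose ordering $b\,a\,2\,c\,1\,3$ gives, in turn,
\[
3,\qquad 3\,1,\qquad c\,1\,3,\qquad 2\,1\,c\,3,\qquad 2\,a\,c\,3\,1,\qquad 2\,a\,c\,3\,b\,1.
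\]
Only the insertion of $2$ displaces an edge, so $f(c)=1$ and $f(a)=f(b)=0$. The order of the vertices has changed, which is why \eqref{eq:main} is a sum over orientations. This network has $240$ loose orderings and $24$ Selberg orderings, and the ratio is $10=\Cat(1)\Cat(2)\Cat(3)$.
\end{example}

\section{Arbitrary netflows}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $m=|E|$. For large $T$, form a network from $H$ by adding a vertex $s$ and $\lfloor Ta_v\rfloor$ edges from $s$ to each $v\in V$. We let $T\to\infty$ in \eqref{eq:main}.

The $O$-flows are the lattice points of $P_O(\a')$, where $a'_v=Ta_v+O(1)$. For each $\varepsilon>0$, this polytope eventually lies between $(1-\varepsilon)TP_O(\a)$ and $(1+\varepsilon)TP_O(\a)$. So the number of $O$-flows is asymptotic to $T^m\Vol P_O(\a)$.

Substituting $x_v=1-y_v/T$ and using dominated convergence gives
\[
T^{m+n}S_O\longrightarrow\int_{y>0,\ O(y)=O}e^{-\ip{\a}{y}}\prod_{uv\in E}|y_u-y_v|\,dy,\qquad y_t=0.
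\]
Finally, $T^n$ times the right side of \eqref{eq:main} tends to
\[
\sum_\pi\prod_{k=1}^n(a_{\pi_1}+\dots+a_{\pi_k})^{-1}=\prod_{v\in V}a_v^{-1}.
\]
Multiplying the limiting identity by $\prod_va_v$ completes the proof.
\end{proof}

\section{Morris, Tesler and Catalan polytopes}\label{sec:prod}

Fix positive integers $a,b,c$ and put $\gamma=c/2$. Consider the directed graph on $s,1,\dots,n,t$ with $a$ edges $s\to i$ and $b$ edges $i\to t$ for each $i$, and $c$ edges $i\to j$ for each $i<j$. Let $M_n(a,b,c)$ be the volume of its flow polytope with netflow $(1,0,\dots,0,-1)$. Let
\[
S_n(a,b,c)=\int_{[0,1]^n}\prod_i x_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^c\,dx,
\]
and put $M_0=S_0=1$. The correspondence evaluates both quantities at once.

\begin{cor}[Selberg \cite{Sel}; Morris polytopes {\cite[Theorem 1.2]{CKM}}]\label{cor:morris}
We have
\begin{align}
S_n(a,b,c)&=\prod_{j=0}^{n-1}\frac{\Gamma(a+j\gamma)\Gamma(b+j\gamma)\Gamma(1+(j+1)\gamma)}{\Gamma(a+b+(n-1+j)\gamma)\Gamma(1+\gamma)},\label{eq:selberg}\\
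M_n(a,b,c)&=\prod_{j=0}^{n-1}\frac{\Gamma(a+b-1+(n-1+j)\gamma)\Gamma(1+\gamma)}{\Gamma(a+j\gamma)\Gamma(b+j\gamma)\Gamma(1+(j+1)\gamma)}.\label{eq:morris}
\end{align}
\end{cor}

\begin{proof}
Let $G$ join each vertex of $V$ to $s$ by $a-1$ edges, to $t$ by $b-1$ edges, and to every other vertex of $V$ by $c$ edges. All the graphs $\widehat G_O$ are isomorphic, and $h_k(\pi)=k(a+(k-1)\gamma)$. So \eqref{eq:main} reads
\begin{equation}\label{eq:recip}
M_n(a+1,b,c)\,S_n(a,b,c)=\prod_{j=0}^{n-1}\frac1{a+j\gamma}.
\end{equation}
Reversing all edges shows that $M_n$ and $S_n$ are symmetric in $a$ and $b$. Thus \eqref{eq:recip} gives two expressions for $M_n(a+1,b+1,c)$, and comparing them yields
\[
S_n(a,b+1,c)=S_n(a+1,b,c)\prod_{j=0}^{n-1}\frac{b+j\gamma}{a+j\gamma}.
\]
If $b=1$, the last item of a Selberg ordering is one of the $n$ vertices. Identify it with $t$. Edges from $s$ to $t$ impose no condition, so $N!\,S_n(a,1,c)=n\,(N-1)!\,S_{n-1}(a,c+1,c)$. Since $N=n(a+(n-1)\gamma)$, this says
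\[
S_n(a,1,c)=\frac{S_{n-1}(a,c+1,c)}{a+(n-1)\gamma}.
\]
These two relations determine $S_n$, and the product in \eqref{eq:selberg} satisfies both.

Now \eqref{eq:recip} gives \eqref{eq:morris} for $a\ge2$. For $a=1$, the vertex $1$ carries no flow in Theorem~\ref{thm:ps}, so $M_n(1,b,c)=M_{n-1}(c+1,b,c)$. The product in \eqref{eq:morris} satisfies this relation too.
\end{proof}

\subsection{The Chan--Robbins--Yuen polytope}
By \eqref{eq:morris},
\[
\frac{M_n(2,1,1)}{M_{n-1}(2,1,1)}=\frac{M_n(2,1,1)}{M_n(1,1,1)}=\prod_{j=0}^{n-1}\frac{n+1+j}{2+j}=\Cat(n).
\]
Hence $M_{n+1}(1,1,1)=M_n(2,1,1)=\Cat(1)\cdots\Cat(n)$.

\subsection{Tesler polytopes}
Let $H$ have $c$ edges between any two vertices of $[n]$, and $b-1$ edges from each of them to $t$. Let $d=(b-1)n+c\binom n2$, and let $O$ be the increasing orientation. By Theorem~\ref{thm:ps}, $M_n(a,b,c)$ counts the lattice points of $P_O(a-1,a-1+c,\dots,a-1+(n-1)c)$. As in Section~\ref{sec:exp}, it is asymptotic to $a^d\Vol P_O(1,\dots,1)$ as $a\to\infty$. So \eqref{eq:morris} gives \cite[Theorem 1.3]{CKM}:
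\begin{equation}\label{eq:tesler}
\vol P_O(1,\dots,1)=d!\prod_{j=0}^{n-1}\frac{\Gamma(1+\gamma)}{\Gamma(b+j\gamma)\Gamma(1+(j+1)\gamma)}.
\end{equation}

\subsection{The Catalan polytope}
Contract the edge $(1,2)$ of $K_{n+1}$, and let $Q$ be the flow polytope of the resulting graph with netflow $(2,0,\dots,0,-2)$. It has dimension $\binom n2$ and volume $2^{\binom n2}M_{n-2}(2,1,1)$. Forgetting the flow on $(1,2)$ identifies $\F_{K_{n+1}}(1,1,0,\dots,0,-2)$ with the part of $Q$ in which at most one unit leaves along the edges inherited from vertex $1$. Exchanging vertices $1$ and $2$ maps this part onto the closure of its complement. This gives \cite[Theorem 1.1]{CKM}:
\[
\vol\F_{K_{n+1}}(1,1,0,\dots,0,-2)=2^{\binom n2-1}\prod_{i=1}^{n-2}\Cat(i).
\]
The argument is a geometric counterpart of the two-variable symmetrization in \cite{CKM}. It depends on the edge $(1,2)$ being simple.

\section{The classification of product formulas}\label{sec:class}

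In this section we prove Theorem~\ref{thm:class}. We continue the volume analytically to negative multiplicities, where it becomes a combination of Selberg-type integrals over all the bounded chambers. A product formula then forces the neighboring chambers to be symmetric copies of the given one.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $s_1,\dots,s_r$ the simple reflections, and $C$ the open fundamental chamber. Put $p=|\Phi^+|$ and $n=r-1$. Fix an interior vector $\a$, and let
\[
A=\{x:\ip{\a}{x}=1\},\qquad A_0=\a^\perp.
\]
The {\bf regions} are the nonempty sets $wC\cap A$, for $w$ in the Weyl group. The set $wC\cap A$ is a bounded region if and only if $w^{-1}\a$ is interior. In particular, $R_0=C\cap A$ is bounded. Let $\sep(R,R')$ be the set of positive roots that have opposite signs on $R$ and $R'$.

For a region $R$, choose $x\in R$ and let $\epsilon_\alpha$ be the sign of $\ip\alpha x$. For $\lambda\in\mathbb C^{\Phi^+}$, define
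\[
I_R(\lambda)=\int_R\prod_{\alpha}|\ip\alpha z|^{-\lambda_\alpha}\,dz,\qquad
J_R(\lambda)=\int_{A_0}\prod_\alpha\bigl(\epsilon_\alpha\ip\alpha{x+iy}\bigr)^{-\lambda_\alpha}\,dy,
\]
with principal branches, whenever the integrals converge. We write $I_R(c)$ when every $\lambda_\alpha$ equals $c$, and $J(c)$ for the corresponding value of $J_{R_0}$. The proof rests on two lemmas, which we prove afterwards.

\begin{lem}\label{lem:vol}
There are positive constants $\kappa,\kappa'$ such that $v(c)=\kappa J(c)$ for all large integers $c$, and
\[
J(c)=\kappa'\,\frac{\Gamma(pc-r+1)}{\Gamma(c)^p}\,U(c),\qquad U(c)=\int_{\F_1(\a)}\prod_\alpha f_\alpha^{\,c-1}\,df,
\]
for all complex $c$ with large real part.
\end{lem}

\begin{lem}\label{lem:cont}
The function $J(c)$ extends meromorphically to $\mathbb C$. For $\re c<0$,
\begin{equation}\label{eq:cont}
i^nJ(c)=\sum_{R\text{ bounded}}\beta_R(e^{i\pi c})\,I_R(c),
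\end{equation}
where the $\beta_R$ are rational functions with $\beta_R(q)=q^{|\sep(R_0,R)|}+O(q^2)$ as $q\to0$.
\end{lem}

We also use a classical uniqueness principle. Let $F$ be holomorphic on a closed left or right half-plane, with $|F(c)|\le K(1+|c|)^Ke^{K|\re c|}$ for some $K$. Suppose that $F$ vanishes on an infinite real arithmetic progression, or decays exponentially along one half of the boundary line. Then $F=0$. Indeed, dividing by an exponential and a polynomial makes $F$ bounded. A nonzero bounded holomorphic function satisfies the Blaschke condition, and the logarithm of its modulus on the boundary is integrable against $dy/(1+y^2)$ \cite[Chapter II]{Ga}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $(\Phi,\a)$ has a product formula. After doubling $k$, we may assume that $k$ is even.

\emph{Step 1: the recurrence holds for complex $c$.} By Lemma~\ref{lem:vol}, $U$ satisfies a relation $g_1(c)U(c+k)=g_2(c)U(c)$, with nonzero polynomials $g_1,g_2$, at all large multiples of $k$. Since $|U(c)|\le Ke^{K\re c}$ for $\re c\ge1$, the uniqueness principle extends it to this half-plane. Hence there is an operator
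\[
(LF)(c)=p_1(c)F(c+k)-p_2(c)F(c),
\]
with nonzero polynomials $p_1,p_2$, such that $LJ=0$ as a meromorphic function.

\emph{Step 2: separating the chambers.} The function $q=e^{i\pi c}$ has period $k$. So \eqref{eq:cont} gives
\begin{equation}\label{eq:L}
\sum_{R\text{ bounded}}\beta_R(q)\,(LI_R)(c)=0\qquad(\re c<-k).
\end{equation}
For bounded $R$, let $\mu_R$ be the maximum of $\prod_\alpha|\ip\alpha z|$ on $R$. Then $|I_R(c)|\le K\mu_R^{|\re c|}$ for $\re c\le0$. So each $LI_R$ satisfies the growth bound on the half-plane $\re c\le-k-1$.

On the boundary line, $q$ decays exponentially as $\operatorname{Im}c\to+\infty$, while the $LI_R$ grow at most polynomially. By \eqref{eq:L}, $LI_{R_0}$ decays exponentially there, so $LI_{R_0}=0$. Remove this term from \eqref{eq:L} and divide by $q$. The same argument now shows that $L$ annihilates the sum of $I_R$ over the bounded regions with $|\sep(R_0,R)|=1$.

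These are the regions $R_j=s_jC\cap A$ with $s_j\a$ interior. If $s_j\a=\a$, then $I_{R_j}(c)=I_{R_0}(c)$. Therefore $L$ annihilates
\[
I'=\sum_{j\in Y}I_{R_j},\qquad Y=\{j: s_j\a\ne\a\text{ and }s_j\a\text{ is interior}\}.
\]

\emph{Step 3: the set $Y$ is empty.} Suppose not. Then $I'$ and $I_{R_0}$ are positive on the negative real axis and satisfy the same first order recurrence. So their ratio is constant along a progression tending to $-\infty$. As $I_R(c)^{1/|c|}\to\mu_R$ when $c\to-\infty$, it follows that $\max_{j\in Y}\mu_{R_j}=\mu_{R_0}$. On the other hand,
\[
\mu_{R_0}=\max_{z\in C}\frac{\prod_\alpha\ip\alpha z}{\ip{\a}z^p},\qquad
\mu_{R_j}=\max_{z\in C}\frac{\prod_\alpha\ip\alpha z}{\ip{s_j\a}z^p}.
\]
For $j\in Y$, the vector $s_j\a-\a$ is a nonzero multiple of $\alpha_j$. One denominator is therefore strictly smaller than the other throughout $C$. Both maxima are attained, so $\mu_{R_j}\ne\mu_{R_0}$ for every $j\in Y$. This is a contradiction.

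\emph{Step 4: the list.} Write $\a=\sum_ja_j\omega_j=\sum_jm_j\alpha_j$, where the $\omega_j$ are the fundamental weights and all $m_j>0$. We have $s_j\a=\a-a_j\alpha_j$. Since $Y$ is empty, for each $j$ either $a_j=0$ or $a_j\ge m_j$. In particular, all $a_j\ge0$.

Write $\omega_l=\sum_jd_{lj}\alpha_j$. All $d_{lj}$ are positive, and $m_j=\sum_la_ld_{lj}$. So $a_j>0$ forces $d_{jj}\le1$, and if $d_{jj}=1$ it forces $\a=a_j\omega_j$. The numbers $d_{jj}$ are as follows \cite[Plates I--IX]{Bou}.
\begin{itemize}
\item In $A_r$, $d_{jj}=j(r+1-j)/(r+1)$.
\item In $B_r$ and $C_r$, $d_{jj}=j$ for $j<r$, and $d_{rr}=r/2$.
\item In $D_r$, $d_{jj}=j$ for $j\le r-2$, and $d_{jj}=r/4$ at the last two nodes.
\item In the exceptional types, $d_{jj}\ge4/3$.
\end{itemize}
The cases with $d_{jj}=1$ give exactly case (3), once we use $A_3=D_3$, $B_2=C_2$ and the symmetry of $D_4$. Otherwise $\Phi=A_r$ and $\a=a_1\omega_1+a_r\omega_r$. If one coefficient is zero, we are in case (2). If both are positive, then $a_1\ge m_1=(ra_1+a_r)/(r+1)$ gives $a_1\ge a_r$. By symmetry $a_1=a_r$, which is case (1).

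\emph{Step 5: the converse.} Cases (1) and (2) have product formulas with $k=2$, by \eqref{eq:morris} with $a=b=c$, by \eqref{eq:tesler} with $b=c$, and by reversal of flows.

In case (3), $\a$ is the only interior vector in its orbit. So the stabilizer of $\a$ permutes the bounded regions transitively, and all the $I_R(c)$ are equal. Up to a null set, these regions fill the cube $z_1=1$, $|z_2|,\dots,|z_r|<1$. Substituting $u_j=z_j^2$ turns $I_R(c)$, up to a constant and an exponential, into
\[
S_n\bigl((1-\delta c)/2,\ 1-c,\ -c\bigr),
\]
where $\delta=0$ in type $D$ and $\delta=1$ otherwise. Selberg's formula \eqref{eq:selberg} holds for all real $a,b,c>0$ \cite{Sel}, so $I_R(c+2)/I_R(c)$ is rational. By \eqref{eq:cont}, $J$ is $I_R$ times a function of period $2$. Hence $J(c+2)/J(c)$ is rational, and so is $v(c+2)/v(c)$ for large $c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:vol}}
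For a vector $\mathbf b$ and large $\re c$, let
\[
T_c(\mathbf b)=\Gamma(c)^{-p}\int_{\F_1(\mathbf b)}\prod_\alpha f_\alpha^{\,c-1}\,df.
\]
The measure on the fibers is normalized so that integrating over $\mathbf b$ gives Lebesgue measure on $\R_{\ge0}^{\Phi^+}$. The function $T_c$ is continuous, is supported on the cone of positive roots, and is homogeneous of degree $pc-r$. For $\re z\in C$ it satisfies
\[
\int T_c(\mathbf b)e^{-\ip{\mathbf b}z}\,d\mathbf b=\prod_\alpha\ip\alpha z^{-c}.
\]
Put $z=x+iy$ with $x\in R_0$, and integrate over $y\in A_0$. By Fourier inversion on $A_0$, the result $J(c)$ is a constant times
\[
\int_0^\infty T_c(\tau\a)e^{-\tau}\,d\tau=\Gamma(pc-r+1)\,T_c(\a).
\]
This is the second claim.

For an integer $c$, summing the $c$ coordinates of each root maps $\F_c(\a)$ onto $\F_1(\a)$. The fibers are products of simplices, of volume $\prod_\alpha f_\alpha^{c-1}/(c-1)!$. As $\F_c(\a)$ has dimension $pc-r$, its normalized volume is $(pc-r)!\,T_c(\a)$ times a constant independent of $c$. \qed

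\subsection{Proof of Lemma~\ref{lem:cont}}
We first find exponents for which all the integrals converge. Let $\theta\in\R^{\Phi^+}$. Radial projection turns $\int_A\prod_\alpha|\ip\alpha z|^{-\theta_\alpha}dz$ into a constant times the integral of
\[
|\ip{\a}z|^{\sum_\alpha\theta_\alpha-r}\prod_\alpha|\ip\alpha z|^{-\theta_\alpha}
\]
over the unit sphere. Take $\theta_\alpha=r/(r+1)$ for the simple roots and $\theta_\alpha=0$ for the others. The integrand is then the product of the $-r/(r+1)$ powers of $r+1$ linear forms. Any $r$ of these forms are independent, because $\a$ is interior. So the integrand lies in $L^{1+\eta}$ for small $\eta>0$. By H\"older's inequality, it stays integrable under small changes of all the exponents. We can thus choose $0<\theta^-_\alpha<\theta^+_\alpha$ such that the integral over $A$ converges throughout the closed box between $\theta^-$ and $\theta^+$. Let
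\[
\Omega=\{\lambda:\ \theta^-_\alpha<\re\lambda_\alpha<\theta^+_\alpha\text{ for all }\alpha\}.
\]

Let $\lambda\in\Omega$ and $q_\alpha=e^{i\pi\lambda_\alpha}$. We claim that for every region $R$,
\begin{equation}\label{eq:rot}
i^nJ_R(\lambda)=\sum_{R'}Q_{R,R'}\,I_{R'}(\lambda),\qquad Q_{R,R'}=\prod_{\alpha\in\sep(R,R')}q_\alpha.
\end{equation}
For $\zeta$ in the upper half-plane, consider
\[
W(\zeta)=\zeta^n\int_{A_0}\prod_\alpha\bigl(\epsilon_\alpha\ip\alpha{x+\zeta y}\bigr)^{-\lambda_\alpha}\,dy.
\]
No base lies in $(-\infty,0]$. For real $u$, the modulus $|1+\zeta u|$ is at least a constant times $|1+u|$, locally uniformly in $\zeta$. So $W$ is holomorphic. It is unchanged when $\zeta$ is multiplied by a positive number, so it is constant, equal to $W(i)=i^nJ_R(\lambda)$.

Now let $\zeta=e^{i\phi}$ with $\phi\downarrow0$. For $\phi\le\pi/2$ we have $|1+\zeta u|\ge|1+u|/\sqrt2$, so dominated convergence applies. If $x+y\in R'$ and $\alpha\in\sep(R,R')$, then $\epsilon_\alpha\ip\alpha y<0$. The argument of the corresponding base tends to $-\pi$, which contributes the factor $q_\alpha$. The arguments of the other bases tend to $0$. This proves \eqref{eq:rot}.

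In particular, $J_R(\lambda)$ does not depend on $x\in R$. If $R$ is unbounded, let $x$ go to infinity along a ray in $R$. Each $|\ip\alpha{x+iy}|$ is nondecreasing along the ray, and at least one tends to infinity. Hence $J_R(\lambda)=0$.

Split $Q$ into blocks according to bounded ($b$) and unbounded ($u$) regions. When all $q_\alpha$ are zero, $Q$ is the identity matrix. So $\det Q_{uu}$ is a polynomial with constant term $1$. The equations $J_R=0$ for unbounded $R$ allow us to eliminate the unbounded regions from \eqref{eq:rot}:
\begin{equation}\label{eq:schur}
i^nJ_b=\bigl(Q_{bb}-Q_{bu}Q_{uu}^{-1}Q_{ub}\bigr)I_b.
\end{equation}
Let $\beta_R(q)$ be the $(R_0,R)$ entry of this matrix when every $q_\alpha$ equals $q$. The blocks $Q_{bu}$ and $Q_{ub}$ vanish at $q=0$, so $\beta_R(q)=q^{|\sep(R_0,R)|}+O(q^2)$.

It remains to continue \eqref{eq:schur} in $\lambda$. For bounded $R$, the integral $I_R$ is holomorphic on the set where $\re\lambda_\alpha<\theta^+_\alpha$ for all $\alpha$. It extends meromorphically to $\mathbb C^{\Phi^+}$, as does any integral over a compact polytope of complex powers of the moduli of affine forms \cite{At}. Since $|\ip\alpha{x+iy}|\ge\ip\alpha x>0$ for $x\in R_0$, the integral $J_{R_0}$ is holomorphic on the set where $\re\lambda_\alpha>\theta^-_\alpha$ for all $\alpha$. Both sets are convex and contain $\Omega$. So the right side of \eqref{eq:schur} is a meromorphic continuation of $i^nJ_{R_0}$ to $\mathbb C^{\Phi^+}$.

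This continuation is holomorphic at $(c,\dots,c)$ when $\re c$ is large. It therefore restricts to a meromorphic function on the whole diagonal. At the points of the diagonal with $\re c<0$ and $\det Q_{uu}\ne0$, it is given by \eqref{eq:cont}. \qed

\end{document}
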